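\documentclass{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Sparse Phase Retrieval: Uniform Recovery, Signal-wise Rates,\\ and the Quadratic Barrier at Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many Gaussian magnitude measurements a polynomial-time algorithm needs to recover a $k$-sparse signal in $\R^n$. The SPARTA algorithm uses about $k^2\log n$ of them for a fixed signal with no small nonzero entries. We change its initialization and obtain two stronger guarantees. First, $O(k^2\log(1+n/k^2))$ measurements recover all $k$-sparse signals simultaneously, stably under arbitrary noise and model error. Second, a fixed signal whose $p$ largest entries carry a fraction $E_p$ of its energy is recovered from $O(\max_{p\le k}pE_p^{-2}\log n)$ measurements in nearly linear time. Two lower bounds complement these results. For $k\le n^{1/2-\eps}$, the second rate is matched up to a constant by a low-degree lower bound, for every energy profile for which it is not already $O(k\log n)$. Finally, under a planted clique conjecture with parts of unequal sizes, no polynomial-time algorithm succeeds with $k^{2-\eps}$ measurements, even when the noise level tends to zero. Earlier reductions required the signal-to-noise ratio to tend to zero.
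\end{abstract}

\section{Introduction}

Detectors in crystallography, microscopy, and astronomy record the magnitude of a wave and lose its phase. Phase retrieval (PR) is the task of recovering a signal from such data. Under the Gaussian model, $O(n)$ measurements suffice to recover any $n$-dimensional signal in polynomial time~\cite{CL}. A $k$-sparse signal is stably determined by only $O(k\log(en/k))$ measurements~\cite{EM}, but no efficient algorithm is known to attain this number in general.

Existing sparse PR solvers are convex or nonconvex. Convex lifting uses $O(k^2\log n)$ measurements~\cite{LV}, and does so uniformly over all $k$-sparse signals~\cite{CCG}. The same order suffices for nonconvex two-stage methods, including thresholded Wirtinger flow~\cite{CLM}, the sparse truncated amplitude flow (SPARTA) of Wang, Zhang, Giannakis, Ak\c{c}akaya, and Chen~\cite{SPARTA}, and CoPRAM~\cite{JH}. The main theorem of~\cite{SPARTA} concerns noiseless data and a fixed signal $x$ whose smallest nonzero entry has order $\|x\|/\sqrt k$. The last condition was removed in~\cite{JH}. Chen and Maleki~\cite{CM} recently proved an instance optimal error bound, valid for all $x\in\R^n$ at once, from $\tilde O(k^3)$ measurements, and asked whether this number can be reduced. In all two-stage methods the bottleneck is the initialization, since local refinement needs only $O(k\log(en/k))$ measurements~\cite{Sol}.

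Signals with a few large entries are easier to initialize~\cite{WR,CLY}. Let $E_p$ be the fraction of the energy in the $p$ largest entries. The best bound of this kind known to us, due to Xu, Zhang, and Wang~\cite{XZW} and stated for complex data, is of order
\begin{equation}\label{eq:gesp}
\min_{p\le k}\max\{p^2/E_p^2,\ k/E_p\}\,\log n .
\end{equation}
On the negative side, a low-degree barrier at $k^2$ is known for noiseless data~\cite{AV}. Reductions from a variant of planted clique are given in~\cite{BB,LBP}, in regimes where the signal-to-noise ratio (SNR) tends to zero. They therefore do not exclude a stable algorithm that uses $O(k\log n)$ measurements when the noise is, say, one percent of the signal.

We keep the gradient stage of SPARTA and replace its initialization. Theorem~\ref{thm:unif} gives uniform, instance optimal, noise-robust recovery from $O(k^2\log(1+n/k^2))$ measurements for all $1\le k\le n$. This improves on $\min\{k^2\log n,n\}$ and answers the question of~\cite{CM}. Theorem~\ref{thm:prof} improves~\eqref{eq:gesp}, for some signals by a power of $k$, and Theorem~\ref{thm:ld} gives a matching low-degree bound profile by profile. Theorem~\ref{thm:hard} shows, conditionally, that the exponent $2$ cannot be lowered by any stable polynomial-time algorithm, even as the SNR tends to infinity.

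The upper bounds borrow from sparse principal component analysis (PCA). There, the factor $\log(n/k^2)$ was obtained by covariance thresholding~\cite{DM} and, robustly, by semidefinite programming~\cite{dKNS}. The rate $\max_p pE_p^{-2}\log n$ was obtained for sparse PCA by Xu, Wang, and Eldar~\cite{XWE} by growing the support gradually. The main new device here is the reduction behind Theorem~\ref{thm:hard}, which simulates a Gaussian bridge along a hidden set of columns.

Section~\ref{sec:prob} states the problem, Section~\ref{sec:alg} the algorithm, and Section~\ref{sec:main} the results. Proofs occupy Sections~\ref{sec:up}--\ref{sec:hard}, and Section~\ref{sec:con} lists what remains open. The Appendix collects supporting lemmas.

As for notation, $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm. The norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ and the product $\circ$ are entrywise. The map $\HT_p$ keeps $p$ entries of largest magnitude and sets the others to zero. A standard Gaussian matrix has i.i.d.\ $\N(0,1)$ entries. The letters $c,C$ denote positive absolute constants that may change from line to line.

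\section{Sparse Phase Retrieval}\label{sec:prob}

Let $A\in\R^{m\times n}$, $n\ge2$, be standard Gaussian with rows $a_i^T$. We observe $A$ and
\begin{equation}\label{eq:model}
\psi=|Ax|+\eta ,
\end{equation}
where $x\in\R^n$, and the noise $\eta$ may depend on $A$ and $x$. We assume $\psi\ge0$, since passing to $|\psi|$ does not increase the noise. Error is measured by $\dist(z,x):=\min\{\|z-x\|,\|z+x\|\}$.

The worst-case sample size will be
\[
m_0:=k^2\log(1+n/k^2).
\]
Considering $k^2\ge n$ and $k^2<n$ separately shows that
\begin{equation}\label{eq:m0}
k\log(en/k)\le\min\{k\log(en),\,n\}\le Cm_0 .
\end{equation}
For a $k$-sparse $x\ne0$ and $1\le\ell\le k$, define
\[
E_p:=\frac{\|\HT_p(x)\|^2}{\|x\|^2},\qquad \kappa_\ell(x):=\max_{\ell\le p\le k}\frac{p}{E_p^2}.
\]
The sequence $E_p$ is nondecreasing, $E_p/p$ is nonincreasing, and $E_k=1$. Hence $k\le\kappa_\ell(x)\le k^2/\ell$.

\section{Algorithm}\label{sec:alg}

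\subsection{Initialization}

Small measurements come from rows that are nearly orthogonal to $x$. This is the principle behind the orthogonality-promoting initialization of~\cite{SPARTA}. We use it without first estimating the support. For $\J\subseteq\{1,\dots,m\}$ put
\[
Y_\J:=\frac1m\sum_{i\in\J}(I-a_ia_i^T).
\]
Let $\bar\psi:=\sqrt m\,\psi/\|\psi\|$, $\I:=\{i:\bar\psi_i\le1\}$, and $Y:=Y_\I$. A unit vector $w$ is extracted from $Y$ in one of two ways.

\medskip\noindent\textbf{Semidefinite initialization.} Maximize $\langle Y,X\rangle$, to a small constant additive accuracy, over the set introduced in~\cite{dAGJL},
\[
\K:=\{X\succeq0:\ \operatorname{tr}X=1,\ \|X\|_1\le k\}.
\]
Let $w$ be a leading unit eigenvector of the solution $\hat X$.

\medskip\noindent\textbf{Doubling initialization with seed size $\ell$.} Let $w$ maximize $w^TYw$ over $\ell$-sparse unit vectors, and set $p=\ell$. While $p<k$, update
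\[
p\leftarrow\min\{2p,k\},\qquad w\leftarrow\HT_p(Yw)/\|\HT_p(Yw)\| .
\]
This is the truncated power method~\cite{YZ} with a growing truncation level. For $\ell=1$ it costs $O(mn\log(2k))$ operations. For general $\ell$ it costs $mn^{\ell+O(1)}$; exhaustive seeds were used in this way in~\cite{DKWB}.

\medskip
In both cases set $z^0:=(\|\psi\|/\sqrt m)\,\HT_k(w)$. If $\psi=0$, set $z^0:=0$.

\subsection{Thresholded Gradient Stage}

The refinement is that of SPARTA with unit step size and no truncation. With $\sgn0:=1$,
\begin{equation}\label{eq:iter}
z^{t+1}:=\HT_k\Big(z^t-\frac1mA^T\big(Az^t-\psi\circ\sgn(Az^t)\big)\Big),\qquad t=0,1,\dots
\end{equation}

\section{Main Results}\label{sec:main}

\begin{theorem}[Uniform stable recovery]\label{thm:unif}
Let $1\le k\le n$ and $m\ge Ck^2\log(1+n/k^2)$. Run the semidefinite initialization and~\eqref{eq:iter} with sparsity parameter $\min\{2k,n\}$. With probability at least $1-e^{-cm}$, simultaneously for all $x\in\R^n$, all $\eta$, and all $t\ge0$,
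\begin{equation}\label{eq:unif}
\dist(z^t,x)\le2^{-t}\|x\|+C\Big(\frac{\|x-\HT_k(x)\|_1}{\sqrt k}+\frac{\|\eta\|}{\sqrt m}\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Signal-wise recovery]\label{thm:prof}
Fix a $k$-sparse $x\ne0$ and $1\le\ell\le k$, and let $\eta=0$. Suppose that
\[
m\ge C\max_{\ell\le p\le k}\frac{p\log(en/p)}{E_p^2},
\]
which holds if $m\ge C\kappa_\ell(x)\log(en)$. With probability at least $1-1/n$, the doubling initialization and~\eqref{eq:iter} give $\dist(z^t,x)\le2^{-t}\|x\|$ for all $t\ge0$.
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:unif}, $o(n)$ measurements suffice whenever $k=o(\sqrt n)$. For $k^2=n/\log n$ it asks for order $n\log\log n/\log n$ measurements, where the earlier bounds ask for order $n$.
\end{remark}

\begin{remark}
The algorithm of Theorem~\ref{thm:prof} does not need to know the $E_p$, and its bound is never worse than~\eqref{eq:gesp}. Indeed, if $r\le p$, then $E_r\ge rE_p/p$ gives $r/E_r^2\le p^2/E_p^2$. If $r\ge p$, then $E_r^2\ge E_pr/k$ gives $r/E_r^2\le k/E_p$. For $x_j^2\propto j^{-1/2}$, $j\le k$, the bound is $O(k\log n)$, whereas~\eqref{eq:gesp} is of order $k^{4/3}\log n$.
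\end{remark}

For the first lower bound, fix a $k$-sparse unit vector and an index $p$ with $q:=E_p\le1/4$. Put its $p$ largest entries, which form $u\in\R^p$, in the first $p$ coordinates. Permute the other $n-p$ entries uniformly at random, to obtain $x=(u,\sqrt{1-q}\,v)$ with $\|v\|=1$. Split the rows accordingly as $a_i=(a_i',b_i)$. Let $\mathbb P$ be the law of $(A,|Ax|)$. Let $\mathbb Q$ be the law obtained when each $b_i^Tv$ in the measurements is replaced by an independent $\N(0,1)$ variable. If $m>k$, then under $\mathbb Q$ almost surely no $k$-sparse vector fits the data, so exact recovery distinguishes $\mathbb P$ from $\mathbb Q$.

\begin{theorem}[Low-degree bound for every profile]\label{thm:ld}
Let $L:=\log(n/k^2)>0$ and $m\le pL/(1200E_p^2)$. Let $f$ be a polynomial of degree $D\le pL$ in $(b_i)_{i\le m}$ whose coefficients are arbitrary square-integrable functions of $(a_i',\psi_i)_{i\le m}$. Then
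\[
(\E_{\mathbb P}f-\E_{\mathbb Q}f)^2\le\frac{\operatorname{Var}_{\mathbb Q}f}{(n/k^2)^{1/3}-1}.
\]
\end{theorem}

\begin{remark}
Let $k\le n^{1/2-\eps}$. If $\kappa_\ell(x)\le16k$, Theorem~\ref{thm:prof} uses $O(k\log n)$ measurements. Otherwise the index attaining $\kappa_\ell(x)$ has $E_p<1/4$. Then polynomials of degree $2\eps\ell\log n$ fail for $m\le c\eps\,\kappa_\ell(x)\log n$, while time $mn^{\ell+O(1)}$ suffices for $m\ge C\kappa_\ell(x)\log n$. In this restricted sense, the rate $k\log n$ is attainable with a seed of size one exactly when $E_p\gtrsim\sqrt{p/k}$ for all $p\le k$.
\end{remark}

Theorem~\ref{thm:ld} is unconditional, but it covers only one class of tests. To treat all efficient algorithms we need an assumption. Partition $N$ vertices into known parts of sizes $N_1,\dots,N_K$. The \emph{null graph} is $G(N,1/2)$. The \emph{planted graph} is obtained from it by choosing one uniform vertex in each part and joining all chosen vertices.

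\begin{conjecture}[Partite planted clique]\label{conj}
If $N\to\infty$, $\min_jN_j\ge N^{\Omega(1)}$, and $\sum_j1/N_j\to0$, then every randomized polynomial-time test accepts the null and planted graphs with probabilities that differ by $o(1)$.
\end{conjecture}

The sum $\sum_j1/N_j$ is the expected overlap of two independent planted sets. For equal parts it equals $K^2/N$, and the statement is the partite planted clique conjecture of Brennan and Bresler~\cite{BB}. We use parts of many different sizes, and we do not know how to derive that case from the equal one. As is customary for such reductions, algorithms may use real arithmetic and sample from explicit densities, and parameter sequences are efficiently computable.

\begin{theorem}[Hardness at vanishing noise]\label{thm:hard}
Assume Conjecture~\ref{conj} and fix $\eps\in(0,1)$. Let $k\to\infty$ with
\[
m\le k^{2-\eps},\qquad k^{2+\eps}\le n\le k^{O(1)},\qquad 0<\sigma\le1,\qquad\log(1/\sigma)=o(\sqrt{\log k}).
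\]
Let $x$ be uniform among the vectors with exactly $k$ nonzero entries, each equal to $\pm1/\sqrt k$. Let $\psi=|Ax+\sigma\xi|$ with an independent $\xi\sim\N(0,I)$. Then every randomized polynomial-time algorithm mapping $(A,\psi)$ to a unit vector $w$ satisfies $\E\langle w,x\rangle^2\to0$.
\end{theorem}

\begin{remark}
These data have the form~\eqref{eq:model} with $\|\eta\|\le\sigma\|\xi\|$. So, under Conjecture~\ref{conj}, no efficient algorithm achieves~\eqref{eq:unif} with $k^{2-\eps}$ measurements, even if $C$ is replaced by any power of $\log n$. Some noise is necessary in Theorem~\ref{thm:hard}, because lattice reduction recovers discrete signals from exact data~\cite{GKZ}. The same lattice methods lie outside the scope of Theorem~\ref{thm:ld}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:unif} and~\ref{thm:prof}}\label{sec:up}

We first prove an isometry property over $\K$, and then treat the initialization and the refinement. Facts F1--F4 are stated in the Appendix. Write
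\[
\|\Delta\|_\K:=\sup_{X\in\K}|\langle\Delta,X\rangle|\le\min\{\|\Delta\|,\,k\|\Delta\|_\infty\},
\]
and note that $uu^T\in\K$ for every $k$-sparse unit vector $u$. The next lemma is close to estimates in~\cite{DM,dKNS}. We give a short proof with the exponential tail that uniformity requires.

\begin{lemma}\label{le:iso}
Let $0<\delta<1$ and $h\ge Cm_0/\delta^2$. A standard Gaussian $B\in\R^{h\times n}$ satisfies $\|B^TB-hI\|_\K\le\delta h$ with probability at least $1-2e^{-\delta^2h/72}$.
\end{lemma}

\begin{proof}
Let $B'$ be an independent copy of $B$. Then $U:=(B+B')/\sqrt2$ and $V:=(B-B')/\sqrt2$ are independent standard Gaussian matrices, and $B^TB-B'^TB'=U^TV+V^TU$. With $G:=U^TV/\sqrt h$, Jensen's inequality gives $\E\|B^TB-hI\|_\K\le2\sqrt h\,\E\|G\|_\K$. We claim that
\begin{equation}\label{eq:width}
\E\|G\|_\K\le C\sqrt{m_0}.
\end{equation}
Given $U$, the matrix $G$ is centered Gaussian with covariance at most $\alpha^2I$, where $\alpha:=\|U\|/\sqrt h$. Its entries have variance at most $s^2$, where $s$ is the largest column norm of $U/\sqrt h$. Let $W$ be an independent standard Gaussian $n\times n$ matrix. Given $U$, the matrix $\alpha W$ is distributed as $G$ plus an independent centered matrix, so every seminorm has at least as large a mean at $\alpha W$ as at $G$.

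If $k^2\ge n$, then $h\ge n$ and $\E\|G\|\le2\sqrt n\,\E\alpha\le4\sqrt n$. If $k^2\le n^{3/4}$, then $k\,\E\|G\|_\infty\le Ck\sqrt{\log(en)}\,\E s$, and $\E s\le C$ since $h\ge\log(en)$. In both cases~\eqref{eq:width} follows.

In the remaining case $r:=n/k^2\in(1,n^{1/4})$ and $h\ge k^2>n^{3/4}$. The event $\mathcal E:=\{\alpha\le3\sqrt r,\ s\le2\}$ fails with probability at most $(n+1)e^{-h/2}$. As $\E\|G\|_F^2=n^2$, its complement contributes $O(1)$ to~\eqref{eq:width}. Let $T_\tau(t):=\sgn(t)(|t|-\tau)_+$ act entrywise, with $\tau:=8\sqrt{\log(1+r)}$. Then
\[
\|G\|_\K\le k\tau+\|T_\tau(G)\| .
\]
Let $\Pi$ be the $0$--$1$ matrix marking the entries with $|G_{ij}|>\tau$, and let $d$ be its largest row or column sum. Given $U$, the matrix $T_\tau(G)$ is an odd Lipschitz function of $V$. Apply F3, then the comparison with $\alpha W$, and then F4. With $V'$ an independent copy of $V$, this gives
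\[
\E\big[\|T_\tau(G)\|1_{\mathcal E}\big]\le\frac\pi2\,\E\big[\|\Pi\circ(U^TV'/\sqrt h)\|1_{\mathcal E}\big]\le C\sqrt r\,\E\|\Pi\circ W\|\le C\sqrt r\,\big(\E\sqrt d+\sqrt{\log n}\big).
\]
Since $\tau\ge2$, the square root of the $j$th column sum of $\Pi$ is at most $\|T_{\tau/2}(Ge_j)\|$. On $\mathcal E$ this is a $3\sqrt r$-Lipschitz function of $Ve_j$ with second moment at most $4ne^{-\tau^2/32}$. The rows behave in the same way because $G^T$ has the law of $G$, and $d\le n$ always. By F1, $\E\sqrt d\le C(\sqrt n/(1+r)+\sqrt{r\log n})$. Therefore
\[
\E\|G\|_\K\le k\tau+C\Big(\frac{\sqrt{rn}}{1+r}+r\sqrt{\log n}\Big)\le k\tau+Ck,
\]
where we used $\sqrt{rn}=rk$, $r<n^{1/4}$, and $k>n^{3/8}$. This proves~\eqref{eq:width}.

Finally, let $R_+$ and $R_-$ be the supremum and infimum of $\|BX^{1/2}\|_F$ over $X\in\K$. Both are $1$-Lipschitz in $B$, and $|R_\pm-\sqrt h|\le\|B^TB-hI\|_\K/\sqrt h$. By~\eqref{eq:width}, their means are within $\delta\sqrt h/6$ of $\sqrt h$. By F1, with the stated probability $(1-\delta/3)\sqrt h\le R_-\le R_+\le(1+\delta/3)\sqrt h$. Squaring completes the proof.
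\end{proof}

Both initializations are analyzed through one identity. For a unit vector $u$ let
\[
g:=Au,\qquad Z:=A(I-uu^T),\qquad B:=Z+\tilde gu^T,\qquad\lambda_\J:=\frac1m\sum_{i\in\J}(1-g_i^2),
\]
where $\tilde g\sim\N(0,I)$ is independent of $A$. Then $B$ is standard Gaussian and independent of $g$. Let the subscript $\J$ select rows, and put $y:=Z_\J^T(g-\tilde g)_\J$. Expanding $A_\J^TA_\J-B_\J^TB_\J$ gives
\begin{equation}\label{eq:dec}
m(Y_\J-\lambda_\J uu^T)=(|\J|I-B_\J^TB_\J)+(\|\tilde g_\J\|^2-|\J|)uu^T-yu^T-uy^T .
\end{equation}
Given $g$ and $\tilde g$, for a fixed $\J$, the vector $y$ is centered Gaussian with covariance at most $\|g-\tilde g\|^2I$.

Let $\I_u:=\{i:|g_i|\le1\}$. For $i\in\I\triangle\I_u$, the number $1$ lies between $|g_i|$ and $\bar\psi_i$. Hence
\begin{equation}\label{eq:lam}
\lambda_\I\ge\lambda_{\I_u}-\frac1m\sum_{i=1}^m|\bar\psi_i^2-g_i^2| .
\end{equation}
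Moreover $\E\lambda_{\I_u}=\sqrt{2/(\pi e)}>0.48$, so $\lambda_{\I_u}\ge0.45$ with probability at least $1-e^{-cm}$.

\begin{lemma}\label{le:init}
For every $\rho>0$ there are $\theta,c',C'>0$ such that the following holds with probability at least $1-e^{-c'm}$ when $m\ge C'm_0$. For all $k$-sparse $x\ne0$ and all $\|\eta\|\le\theta\sqrt m\|x\|$, the semidefinite initialization satisfies $\dist(z^0,x)\le\rho\|x\|$.
\end{lemma}

\begin{proof}
Let $\delta<1/200$ be small in terms of $\rho$. Fix a $k$-sparse unit vector $u$, condition on $g$ with $\|g\|\le2\sqrt m$, and fix $\J$ with $|\J|\ge m/2$. On the event of Lemma~\ref{le:iso} for $B_\J$, the first term on the right of~\eqref{eq:dec} has $\K$-norm at most $\delta m$. So does the second, since $\|\tilde g_\J\|^2=\langle B_\J^TB_\J,uu^T\rangle$. Each of the last two has $\K$-norm at most
\[
F(y):=\sup_{X\in\K}\|X^{1/2}y\|\le\min\{\sqrt k\|y\|_\infty,\|y\|\}.
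\]
The seminorm $F$ is $1$-Lipschitz, and by~\eqref{eq:m0} its standard Gaussian mean is at most $C\sqrt{m_0}$. When $\|\tilde g\|\le2\sqrt m$, F1 gives $F(y)\le4\delta m$ except with probability $e^{-\delta^2m/8}$. Thus, for an absolute $c_1>0$,
\begin{equation}\label{eq:one}
\Pr\big(\|Y_\J-\lambda_\J uu^T\|_\K>10\delta\,\big|\,g\big)\le4e^{-c_1\delta^2m}.
\end{equation}

Choose $\gamma\le\delta$ so small that at most $e^{c_1\delta^2m/2}$ subsets of $\{1,\dots,m\}$ have size at most $3\gamma m$. Put $\theta:=\gamma^{3/2}/5$. By Hoeffding's inequality, F1, and~\eqref{eq:one}, the following hold for the given $u$, except with probability exponentially small in $m$:
\begin{enumerate}
\item[(a)] $\|g\|\le2\sqrt m$, $|\I_u|\ge0.6m$, and $\lambda_{\I_u}\ge0.45$;
\item[(b)] at most $2\gamma m$ indices satisfy $\big||g_i|-1\big|\le\gamma$;
\item[(c)] $\|Y_\J-\lambda_\J uu^T\|_\K\le10\delta$ for all $\J$ with $|\J\triangle\I_u|\le3\gamma m$.
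\end{enumerate}
The $k$-sparse unit vectors have a $\theta$-net of size at most $(3en/(k\theta))^k$. By~\eqref{eq:m0}, for large $C'$ we may assume (a)--(c) for all $u$ in this net. By F2 we may also assume that $\|Av\|/\sqrt m$ lies within a factor $1\pm\theta$ of $\|v\|$ for all $2k$-sparse $v$.

Now take $x$ and $\eta$ as in the statement, scale so that $\|x\|=1$, and pick a net point $u$ within $\theta$ of $x$. Then $\|\bar\psi-\psi\|=\big|\|\psi\|-\sqrt m\big|\le2\theta\sqrt m$, so
\[
\big\|\bar\psi-|g|\big\|\le5\theta\sqrt m=\gamma^{3/2}\sqrt m .
\]
At most $\gamma m$ indices have $\big|\bar\psi_i-|g_i|\big|>\gamma$, and (b) gives $|\I\triangle\I_u|\le3\gamma m$. By~\eqref{eq:lam} and Cauchy--Schwarz, $\lambda_\I\ge0.45-3\gamma^{3/2}\ge0.4$.

If $\hat X$ is optimal to within $\delta$, comparison with $uu^T$ and (c) give $\lambda_\I u^T\hat Xu\ge\lambda_\I-21\delta$. Thus $u^T\hat Xu\ge1-53\delta$. The eigenvalues of $\hat X$ other than the largest then sum to at most $53\delta$, so $\langle w,u\rangle^2\ge1-106\delta$. The map $\HT_k$ at most doubles the distance to a $k$-sparse vector. Hence $\dist(z^0,x)\le C\sqrt\delta\le\rho$.
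\end{proof}

The local analysis follows known lines~\cite{SPARTA,Sol,CM}. We include it in the uniform, noisy form that we need.

\begin{lemma}\label{le:ref}
There is an absolute $\rho\in(0,1)$ such that the following holds with probability at least $1-e^{-cm}$ when $m\ge Ck\log(en/k)$. For all $k$-sparse $x,z$ and all $\eta$, the image $z^+$ of $z$ under~\eqref{eq:iter} satisfies $\|z^+\|\le\|z\|/2+2\|\psi\|/\sqrt m$. If $x\neq0$ and $\|z-x\|\le\rho\|x\|$, then also
\[
\|z^+-x\|\le\tfrac12\|z-x\|+4\|\eta\|/\sqrt m .
\]
\end{lemma}

\begin{proof}
Let $A^S$ consist of the columns of $A$ in $S$. Choose a small absolute $\gamma>0$ and put $\rho:=\gamma^{3/2}/17$. By F2, Hoeffding's inequality, and union bounds, we may assume:
\begin{enumerate}
\item[(i)] $\|(A^S)^TA^S/m-I\|\le1/8$ whenever $|S|\le3k$;
\item[(ii)] every submatrix of $A$ with at most $\gamma m$ rows and $3k$ columns has norm at most $\sqrt m/32$;
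\item[(iii)] for each $u$ in a $\rho$-net of the $k$-sparse unit vectors, at most $\gamma m/2$ indices have $|a_i^Tu|\le\gamma/4$.
\end{enumerate}
Let $S$ be the union of the supports of $x,z,z^+$. Let $d$ be the argument of $\HT_k$ in~\eqref{eq:iter}, restricted to $S$. Then $\|z^+\|\le\|d\|$, and (i) gives the first claim.

For the second, scale so that $\|x\|=1$. Put $h:=z-x$ and $e:=\psi\circ\sgn(Az)-Ax$. Since $z^+$ is a best $k$-sparse approximation of $d$, (i) gives
\[
\|z^+-x\|\le2\|d-x\|\le\tfrac14\|h\|+4\|e\|/\sqrt m .
\]
The signs of $a_i^Tz$ and $a_i^Tx$ can differ only on $\J:=\{i:|a_i^Tx|\le|a_i^Th|\}$, so $\|e\|\le\|\eta\|+2\|A_\J h\|$. Take a net point $u$ within $\rho$ of $x$. On $\J$, the vector $|Au|$ is bounded entrywise by $|Ah|+|A(x-u)|$, whose norm is at most $3\rho\sqrt m$. By (iii), $|\J|\le\gamma m/2+144\rho^2m/\gamma^2\le\gamma m$. Now (ii) gives $\|A_\J h\|\le\sqrt m\|h\|/32$, and the claim follows.
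\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Apply Lemmas~\ref{le:init} and~\ref{le:ref} with sparsity $k':=\min\{2k,n\}$, which increases $m_0$ by a factor of at most $4$. First let $x$ be $k'$-sparse, and put $\nu:=\|\eta\|/\sqrt m$. If $\nu<\min\{\theta,\rho/8\}\|x\|$, then $z^0$ lies within $\rho\|x\|$ of $x$ or $-x$. By induction all iterates stay in that ball, and $\dist(z^t,x)\le2^{-t}\|x\|+8\nu$. Otherwise $\|x\|\le C\nu$. The first claim of Lemma~\ref{le:ref} then gives $\|z^t\|\le4\|\psi\|/\sqrt m\le C\nu$, so $\dist(z^t,x)\le C\nu$.

For general $x$, split the entries in order of decreasing magnitude into blocks $x^{(1)},x^{(2)},\dots$ of size $k$, and let $x':=x^{(1)}+x^{(2)}$. Then
\[
\sum_{j\ge3}\|x^{(j)}\|\le\sum_{j\ge2}\frac{\|x^{(j)}\|_1}{\sqrt k}=\frac{\|x-\HT_k(x)\|_1}{\sqrt k}=:\tau .
\]
Hence $\|x-x'\|\le\tau$ and, by (i), $\|A(x-x')\|\le2\tau\sqrt m$. The data are measurements of $x'$ with noise of norm at most $\|\eta\|+2\tau\sqrt m$, and the sparse case applies.
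\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prof}]
Let $\|x\|=1$ and take $u=x$ in~\eqref{eq:dec}. The set $\I$ is now a function of $g$. By~\eqref{eq:lam}, $\lambda:=\lambda_\I\ge\lambda_{\I_x}-\big|1-\|g\|^2/m\big|$. So $\lambda\ge0.4$ and $\|g\|,\|\tilde g\|\le2\sqrt m$ with probability at least $1-e^{-cm}$.

Let $\|\Delta\|_{(p)}$ be the maximum of $|v^T\Delta v'|$ over $p$-sparse unit vectors $v,v'$. Put $t_p:=p\log(en/p)$, so that $\log(en)\le t_p\le m$ for $p\le k$. Condition on $g$. By F1, F2, and a union bound over supports, each of
\[
\big\||\I|I-B_\I^TB_\I\big\|_{(p)},\qquad\big|\|\tilde g_\I\|^2-|\I|\big|,\qquad\|\HT_p(y)\|
\]
is at most $C\sqrt{mt_p}$, except with probability $e^{-10t_p}$. Fix a small absolute $\delta\le1/20$. By~\eqref{eq:dec} and the assumption on $m$, with probability at least $1-1/(2n)$,
\begin{equation}\label{eq:p}
\|Y/\lambda-xx^T\|_{(p)}\le\delta E_p\qquad\text{for all }\ell\le p\le k .
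\end{equation}

We show that $|\langle w,x\rangle|\ge(1-4\delta)\sqrt{E_p}$ at every level $p$. For the seed, comparison with $\HT_\ell(x)/\sqrt{E_\ell}$ gives $\langle w,x\rangle^2\ge(1-2\delta)E_\ell$. Suppose the bound holds at level $p$, and let $p'\le2p$ be the next level. Since $E_{p'}\le2E_p$, the number $\alpha:=\langle w,x\rangle$ satisfies $|\alpha|\ge\sqrt{E_{p'}}/2$. Write $v:=Yw/\lambda=\alpha x+e$. By~\eqref{eq:p}, $\|\HT_{p'}(e)\|\le\delta E_{p'}$. The new vector $w'$ satisfies $\langle w',v\rangle=\|\HT_{p'}(v)\|$, so
\[
|\alpha|\,|\langle w',x\rangle|\ge\|\HT_{p'}(v)\|-\delta E_{p'}\ge|\alpha|\sqrt{E_{p'}}-2\delta E_{p'} .
\]
Dividing by $|\alpha|$ completes the induction. At $p=k$ we get $\dist(w,x)\le\sqrt{8\delta}$. Also $\|\psi\|/\sqrt m$ is within $\delta$ of $1$ with probability at least $1-e^{-cm}$. Thus $\dist(z^0,x)\le\rho$, and Lemma~\ref{le:ref} finishes the proof.
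\end{proof}

\section{Proof of Theorem~\ref{thm:ld}}\label{sec:ld}

We use the Hermite expansion for single-index models, as in~\cite{DPLB}. Put $\omega_i:=(a_i',\psi_i)$ and $\omega:=(\omega_i)_{i\le m}$. The law of $\omega$ is the same under $\mathbb P$ and $\mathbb Q$. It is independent of $v$ under $\mathbb P$, and of $b=(b_i)_{i\le m}$ under $\mathbb Q$. Expand $f=\sum_{|\alpha|\le D}f_\alpha(\omega)H_\alpha(b)$ in orthonormal Hermite polynomials. By Cauchy--Schwarz,
\[
(\E_{\mathbb P}f-\E_{\mathbb Q}f)^2\le S\operatorname{Var}_{\mathbb Q}f,\qquad S:=\sum_{1\le|\alpha|\le D}\E\big(\E_{\mathbb P}[H_\alpha(b)\mid\omega]\big)^2 .
\]

For a single sample let $g:=b_1^Tv$, $\zeta_d:=\E[H_d(g)\mid\omega_1]$, and $\lambda_d:=\E\zeta_d^2\le1$. For a multi-index $\beta$ of degree $d$,
\[
\E[H_\beta(b_1)\mid\omega_1,v]=\sqrt{d!/\beta!}\;v^\beta\zeta_d .
\]
Let $v'$ be an independent copy of $v$. Independence of the samples given $v$ and the multinomial theorem yield $S=\E F(\langle v,v'\rangle)$. Here $F(t)$ consists of the terms of degrees $1,\dots,D$ in $(\sum_{d\ge0}\lambda_dt^d)^m$, and has nonnegative coefficients.

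The key point is that $\lambda_1$ is small. Write $a_1^Tx=\sqrt q\,h+\sqrt{1-q}\,g$, where $h:=u^Ta_1'/\sqrt q$. Then
\[
\E[a_1^Tx\mid\omega_1]=\psi_1\tanh\frac{\sqrt q\,h\psi_1}{1-q},\qquad\text{so}\qquad|\zeta_1|\le\sqrt{2q}\,|h|(2\psi_1^2+1).
\]
H\"older's inequality gives $\E h^2\psi_1^4\le15$ and $\E h^2\psi_1^2\le3$. Hence $\lambda_1\le146q$.

Each entry of $v$ has square at most $\tau:=2q/p$. So $|\langle v,v'\rangle|\le\tau J$, where $J$ is the size of the intersection of the two supports. A union bound gives $\Pr(J\ge j)\le\binom kj(k/n)^j\le e^{-Lj}$. If $1\le j\le p$, then $t:=\tau j\le2q\le1/2$, and
\[
F(\tau j)\le\exp\big(m(146qt+2t^2)\big)\le\exp(300mq^2j/p)\le e^{Lj/4}.
\]
If $j>p$, then $F(\tau j)\le(j/p)^DF(\tau p)\le\exp\big(Dj/(ep)+Lj/4\big)\le e^{2Lj/3}$. Since $F(0)=0$, we conclude that $S\le\sum_{j\ge1}e^{-Lj/3}=1/(e^{L/3}-1)$. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

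The reduction draws the magnitudes first. It then generates one column for each vertex, part by part. The columns of clique vertices must form a Gaussian bridge that ends near the hidden signed measurements. Edges to earlier parts supply the drift of this bridge, without the reduction knowing the clique. Parts of any single size can supply only a small drift, so we use order $\log k$ different sizes and let the effect accumulate.

Notation in this section is local, and $k$ is large. We generate $m:=2\lceil k^{2-\eps}\rceil$ rows, of which the algorithm will see at most the first half. Let $D:=\lceil12/\eps\rceil$, take $\mu$ and $f$ from Lemma~\ref{le:mom}, and put $\theta:=\mu^2/50$.

\subsection{The Parts}

Define
\[
L:=\Big\lfloor\frac{\eps}{10}\log_2k\Big\rfloor,\qquad\beta:=\frac{\log(2/\sigma^2)}{L},\qquad R_l:=(1+\sigma^2)ke^{-\beta l}.
\]
Then $L\beta^2\to0$, $1/\beta=O(\log k)$, and $R_L\le\sigma^2k$. Start from $s_1:=R_0$. While $s_j>\sigma^2k$, let the \emph{level} of $j$ be the integer $0\le l<L$ with $R_{l+1}<s_j\le R_l$, and set
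\[
d_j:=\min\{2^{L-l},\ s_j-\sigma^2k\},\qquad s_{j+1}:=s_j-d_j,\qquad N_j:=\Big\lceil\frac{\theta R_l}{\beta\,2^{L-l}}\Big\rceil .
\]
The $j$th \emph{signal part} has $N_j$ vertices. The $d_j$ are positive integers with sum $k$. Uniformly in $j$,
\begin{equation}\label{eq:sizes}
d_j\le k^{\eps/10},\qquad s_j=k^{1+o(1)},\qquad k^{1-\eps/10-o(1)}\le N_j\le k^{1+o(1)}.
\end{equation}
Level $l$ has at most $\beta R_l/2^{L-l}+1\le2\beta R_l/2^{L-l}$ parts. Hence $\sum_j1/N_j\le2L\beta^2/\theta\to0$. Also, for $j$ of level $l$,
\begin{equation}\label{eq:trace}
\sum_{i<j}N_id_i\le4\theta\sum_{l'\le l}\frac{R_{l'}^2}{2^{L-l'}}\le\frac{4\theta}{1-e^{2\beta}/2}\cdot\frac{R_l^2}{2^{L-l}}\le10\theta\,\frac{s_j^2}{d_j}.
\end{equation}
Add $P$ \emph{sign parts} and $P$ \emph{auxiliary parts}, each of size $N_0$, where $N_0:=\lceil k^{1-\eps/4}\rceil$ and $P:=\lceil N_0/\log k\rceil$. Since $P/N_0\to0$, Conjecture~\ref{conj} applies to the whole partition. Throughout the analysis we condition on the planted set $\Cl$, with $\Cl=\emptyset$ for the null graph.

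\subsection{An Ideal Process}

Draw $\Psi\in\R^m$ with i.i.d.\ entries distributed as $|\N(0,s_1)|$. Divide the rows into $P$ groups of size at most $\lceil m/P\rceil$, one for each sign part. For each vertex $u$ of a sign part, let $b_u\in\R^m$ have entries $\pm\Psi_i$, with independent fair signs, on the corresponding group, and zeros elsewhere. In the planted case, the sum $y$ of these $b_u$ over $u\in\Cl$ has law $\N(0,s_1I)$, and $|y|=\Psi$.

At stage $j$, each vertex $v$ of signal part $j$ receives a column $c_v\in\R^m$, and we put $b_v:=-\sqrt{d_j}\,c_v$. Let $U_j$ be the union of the sign parts and the signal parts before $j$. Let $B_j$ be the matrix with columns $b_u$, $u\in U_j$, and let $r_j:=\sum_{u\in U_j\cap\Cl}b_u$. In the \emph{ideal process}, the columns of stage $j$ are independent given the past, with
\begin{equation}\label{eq:ideal}
c_v\sim\N(0,I)\quad(v\notin\Cl),\qquad c_v\sim\N\Big(\frac{\sqrt{d_j}}{s_j}\,r_j,\ \Big(1-\frac{d_j}{s_j}\Big)I\Big)\quad(v\in\Cl).
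\end{equation}

Let $v_j$ be the clique vertex of signal part $j$. Note that $s_j=\sigma^2k+\sum_{i\ge j}d_i$. Thus the second law in~\eqref{eq:ideal} is the conditional law of $c_{v_j}$ given $y,c_{v_1},\dots,c_{v_{j-1}}$ in the model
\[
y=\sum_j\sqrt{d_j}\,c_{v_j}+\sigma\sqrt k\,\xi,\qquad\text{with }c_{v_1},c_{v_2},\dots,\xi\text{ i.i.d. }\N(0,I).
\]
So in the planted case all the $c_v$ are i.i.d.\ standard Gaussian, and $\Psi=|y|$ with $y$ as displayed. In the null case they are i.i.d.\ standard Gaussian and independent of $\Psi$.

Next, replace each $c_v$ of part $j$ by the $d_j$ columns $c_v/\sqrt{d_j}+g_t-\bar g$, $t\le d_j$, where the $g_t$ are fresh standard Gaussian vectors with average $\bar g$. The new columns are i.i.d.\ standard Gaussian, and they sum to $\sqrt{d_j}\,c_v$. There are $\sum_jN_jd_j\le k^{2+o(1)}\le n$ columns in all, and in the planted case exactly $k$ come from $\Cl$. Pad with standard Gaussian columns to reach $n$, permute the columns uniformly, and flip their signs at random. Call the result $A$, and put $\psi:=\Psi/\sqrt k$.

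In the planted case, $(A,\psi)$ has exactly the law in Theorem~\ref{thm:hard}. In the null case, $A$ and $\psi$ are independent, with the same marginals.

\begin{lemma}\label{le:norm}
Let $M_j:=\sqrt{d_j}\,B_j/(\mu s_j)$. In the ideal process, with probability $1-o(1)$, every $M_j$ has spectral norm at most $1/2$ and columns of norm at most $k^{-\eps/4}$.
\end{lemma}

\begin{proof}
All of the following bounds hold simultaneously with probability $1-o(1)$, by F1 and F2. First, $\|\Psi\|_\infty^2\le k^{1+o(1)}$. Each group has at most $k^{1-3\eps/4+o(1)}\le N_0$ rows, so its matrix of signs has norm at most $C\sqrt{N_0}$. The sign columns of $B_j$ therefore form a block diagonal matrix of squared norm at most $k^{2-\eps/4+o(1)}$.

The other columns form a standard Gaussian matrix times a diagonal matrix. Its norm is at most $(\sum_{i<j}N_id_i)^{1/2}+2(mk^{\eps/10})^{1/2}$. By~\eqref{eq:sizes}, $s_j^2/d_j\ge k^{2-\eps/10-o(1)}$. Together with~\eqref{eq:trace} this gives $\|M_j\|^2\le10\theta/\mu^2+o(1)=1/5+o(1)$.

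Finally, every $b_u$ has squared norm at most $k^{2-3\eps/4+o(1)}$. So the columns of $M_j$ have squared norm at most $k^{-13\eps/20+o(1)}\le k^{-\eps/2}$.
\end{proof}

\subsection{Simulation from the Graph}

\begin{lemma}\label{le:sim}
There is a randomized polynomial-time map from the graph to $(\Psi,(c_v))$ whose output is within $o(1)$ in total variation of the ideal process, in both the null and planted cases.
\end{lemma}

\begin{proof}
The vector $\Psi$ and the sign columns are drawn as above, which needs no knowledge of $\Cl$. At stage $j$, stop with an arbitrary output if $M_j$ violates the bounds of Lemma~\ref{le:norm}. Otherwise, for each $v$ in signal part $j$, set
\begin{equation}\label{eq:sim}
c_v:=M_jw_v+\big(\tfrac12I-M_jM_j^T\big)^{1/2}g_v+z_v ,
\end{equation}
where $g_v\sim\N(0,I)$ is fresh. The vectors $w_v$ and $z_v$ produce the mean and the variance in~\eqref{eq:ideal}, respectively. They are drawn in the manner of the rejection kernels of~\cite{BBH}, as follows.

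\emph{The mean.} Let $\phi$ be the standard normal density. For each $u\in U_j$, independently, draw the $u$th coordinate of $w_v$ from $(1+f)\phi$ if $uv$ is an edge, and from $(1-f)\phi$ if not. This coordinate has density $(1+f)\phi$ when $u,v\in\Cl$, and is exactly $\N(0,1)$ otherwise.

\emph{The variance.} Let $h_v=1$ if $v$ is adjacent to more than half of the auxiliary vertices and $h_v=-1$ if to fewer, with ties broken at random. If $v\notin\Cl$, then $\E h_v=0$. If $v\in\Cl$, then $P$ of these $PN_0$ pairs are forced to be edges. In that case $\E h_v$ equals a known number $\nu$, and $\nu\ge c\sqrt{P/N_0}\ge c/\sqrt{\log k}$ by the Berry--Esseen theorem.

Put $\delta_j:=d_j/s_j$, so that $\delta_j\sqrt m\le k^{-\eps/3}$ by~\eqref{eq:sizes}. Let $\varphi_0$ and $\varphi_1$ be the densities of $\N(0,\frac12I)$ and $\N(0,(\frac12-\delta_j)I)$, each conditioned on the shell
\[
\big\{z\in\R^m:\ \big|\|z\|^2-m/2\big|\le\sqrt m\log k\big\}.
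\]
By F1, the conditioning changes each law by $k^{-\omega(1)}$ in total variation. On the shell, $\log(\varphi_1/\varphi_0)$ is an affine function of $\|z\|^2$ with slope $O(\delta_j)$, so it varies by $O(k^{-\eps/3}\log k)$. It vanishes somewhere because both densities integrate to one. Hence $|\varphi_1/\varphi_0-1|\le\nu$ on the shell, and
\[
\varphi_0+h_v(\varphi_1-\varphi_0)/\nu
\]
is a probability density bounded by $2\varphi_0$. Draw $z_v$ from it by rejection sampling. Averaging over $h_v$, the density of $z_v$ is $\varphi_0$ if $v\notin\Cl$ and $\varphi_1$ if $v\in\Cl$.

\emph{The error.} Each pair of vertices is examined at most once. So, given $\Cl$ and the past, all the $w_v,g_v,z_v$ of stage $j$ are independent, with the laws just described. Replace $z_v$ by its unconditioned Gaussian version, at a cost of $k^{-\omega(1)}$. For $v\notin\Cl$, \eqref{eq:sim} is then exactly $\N(0,I)$.

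For $v\in\Cl$, at most $2k$ coordinates of $w_v$ have density $(1+f)\phi$. Replace them by $\N(\mu,1)$ variables one at a time. The middle term of~\eqref{eq:sim} has covariance at least $I/4$, so by Lemma~\ref{le:mom} each replacement costs $O(k^{-\eps(D+1)/4})=O(k^{-3})$. After these replacements, \eqref{eq:sim} is Gaussian with mean $\mu M_j1_{U_j\cap\Cl}=\sqrt{d_j}\,r_j/s_j$ and covariance $(1-\delta_j)I$. This is the law in~\eqref{eq:ideal}.

Couple the two processes stage by stage. There are at most $k^{2+o(1)}$ signal vertices, and at most $k$ of them lie in $\Cl$. So the processes differ with probability at most $O(1/k)$ plus the failure probability in Lemma~\ref{le:norm}.
\end{proof}

\subsection{The Test}

Suppose that an algorithm achieves $\E\langle w,x\rangle^2\ge2\alpha$ for some fixed $\alpha>0$ and infinitely many $k$. Then $\langle w,x\rangle^2\ge\alpha$ with probability at least $\alpha$. Build $(A,\psi)$ from the graph using Lemma~\ref{le:sim}. Run the algorithm on as many rows of the first half as it requires, and compute
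\[
T:=\frac2m\sum_{i>m/2}(\psi_i^2-1-\sigma^2)(a_i^Tw)^2 .
\]
In the ideal process, given $w$ and $x$, this statistic has variance $O(1/m)$. Its mean is $2\langle w,x\rangle^2$ in the planted case and $0$ in the null case. The test $T>\alpha$ therefore accepts the planted graph with probability at least $\alpha-o(1)$, and the null graph with probability $o(1)$. This contradicts Conjecture~\ref{conj}. \qed

\section{Concluding Remarks}\label{sec:con}

With a different initialization, the SPARTA iteration stably recovers all sparse signals from $O(k^2\log(1+n/k^2))$ measurements, and a given signal from $O(\kappa_1(x)\log n)$. For $k\le n^{1/2-\eps}$, the second rate is either $O(k\log n)$ or matched by a low-degree bound. The exponent in the first is optimal for stable polynomial-time algorithms if Conjecture~\ref{conj} holds.

The strongest statement one could hope for is hardness below $k^2$ for exactly noiseless data and generic real entries, under the ordinary planted clique conjecture. We have not proved it. Theorem~\ref{thm:ld} is noiseless but restricted to polynomials. Theorem~\ref{thm:hard} covers all efficient algorithms, but needs unequal parts and noise $\exp(-o(\sqrt{\log k}))$. We also do not know whether the logarithm in Theorem~\ref{thm:unif} is optimal for $k=n^{1/2-o(1)}$, and we have treated only real measurements.

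\section*{Appendix: Supporting Lemmas}

\begin{lemma}\label{le:mom}
For every integer $D\ge1$ there are $\mu>0$, $C_D<\infty$, and an explicit $f:\R\to[-1,1]$ with $\int f\phi=0$ such that the following holds. Let $X$ have density $(1+f)\phi$, let $X'\sim\N(\mu,1)$, and let $Z\sim\N(0,I/4)$ be independent of both. Then for every $b\in\R^m$, the laws of $Xb+Z$ and $X'b+Z$ are within $C_D\|b\|^{D+1}$ in total variation.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial of degree at most $D$ on $[-1,1]$ and zero elsewhere. With $g\sim\N(0,1)$, impose
\[
\int t^if(t)\phi(t)\,dt=\E(g+\mu)^i-\E g^i,\qquad i=0,\dots,D .
\]
This linear system has a positive definite Gram matrix, and its right side tends to zero with $\mu$. So $|f|\le1$ for some $\mu>0$, and $X$ and $X'$ have the same first $D$ moments.

Only the direction of $b$ matters, so it suffices to compare $sX+g$ with $sX'+g$, where $s=2\|b\|$. By Taylor's formula, $\phi(\cdot-t)$ differs from $\sum_{i\le D}(-t)^i\phi^{(i)}/i!$ by at most $\|\phi^{(D+1)}\|_{L^1}|t|^{D+1}$ in $L^1$. Average over $t=sX$ and over $t=sX'$. The polynomial terms agree, and the remainders are $O(s^{D+1})$.
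\end{proof}

\begin{lemma}[Known facts]
Let $g,g'$ be independent standard Gaussian vectors, and let $t\ge0$.
\begin{enumerate}
\item[F1] \cite{DS} If $F$ is real-valued and $\alpha$-Lipschitz, then $\Pr(F(g)-\E F(g)>t)\le e^{-t^2/(2\alpha^2)}$.
\item[F2] \cite{DS,HMT,Ver} Let $B\in\R^{h\times s}$ be standard Gaussian. With probability at least $1-2e^{-t^2/2}$, all unit $v$ satisfy $\big|\|Bv\|-\sqrt h\big|\le\sqrt s+t$. For a fixed matrix $M$, $\E\|BM\|\le\|M\|_F+\sqrt h\|M\|$. An $h\times s$ matrix of independent fair signs has norm at most $C(\sqrt h+\sqrt s)$ with probability at least $1-2e^{-h-s}$.
\item[F3] \textup{(Maurey--Pisier~\cite{Pis})} If $F$ is a Lipschitz map into a finite-dimensional normed space, with derivative $F'$, then $\E\|F(g)-\E F(g)\|\le\frac\pi2\E\|F'(g)g'\|$.
\item[F4] \cite{BvH} Let $\Pi$ be a fixed $n\times n$ matrix of zeros and ones with at most $d$ ones in each row and column. For standard Gaussian $W$, $\E\|\Pi\circ W\|\le C(\sqrt d+\sqrt{\log n})$.
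\end{enumerate}
\end{lemma}

\end{document}
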